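# Local log-law of the wall over hills of any steepness: a proof and the effective parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations and wind-tunnel data indicate that wind profiles above sinusoidal hills are locally logarithmic, with effective parameters that mirror the terrain. We derive this behavior, at heights large compared with the terrain period, from the fully nonlinear steady Reynolds equations with a mixing-length closure. The terrain is any bounded periodic surface in three dimensions, with no restriction on its slope. Solutions exist for every drag, and every solution of at most polynomial growth follows a single displaced logarithm. The root-mean-square error is $O(z^{-2})$, and this order is optimal. Explicit formulas follow for the local friction velocity and roughness length. An exact identity also shows that, with Prandtl's mixing length, hills always increase the large-scale roughness length.

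*Keywords:* near-wall turbulence, complex terrain, effective roughness

Hills too small to be resolved by an atmospheric model still remove momentum from the wind. Their effect is usually represented through the law of the wall for flat ground,

$$U(z)=\frac{u_\star}{\kappa}\ln\frac{z}{z_0},\tag{1}$$

where $z$ is the height above the surface, $\kappa$ the von Kármán constant, $u_\star$ the friction velocity and $z_0$ the roughness length. Above hills, the area-averaged wind is found to obey (1) with enhanced parameters [1,2]. Over tall roughness the origin of $z$ is customarily shifted by a displacement height [3].

Besio, Mazzino and Ratto [4] examined the profile above each point $\mathbf x$ of the ground, a regime they called pre-asymptotic. In simulations over sinusoidal ridges [2] they found

$$U(\mathbf x,z)\simeq\frac{u_\star^{\rm eff}(\mathbf x)}{\kappa}\ln\frac{z}{z_0^{\rm eff}(\mathbf x)} .\tag{2}$$

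Both parameters were in antiphase with the terrain and had its upwind–downwind symmetry, even when the flow separated. Wind-tunnel data and further analyses [5,6], as well as large-eddy simulations [7], later supported (2).

Analytical theories of the flow over hills rest on expansions in the slope, either linear [8,9] or weakly nonlinear [10]. On the rigorous side, existence is known for steady eddy-viscosity models in bounded domains [11]. The closest theorem we know is that of Gérard-Varet and Wróblewska-Kamińska [12]. It gives exponential convergence to a uniform shear for a two-dimensional power-law fluid over a rough wall, with constant coefficients and no inertia. We know of no proof of (2), or of its area average, for hills of finite slope. This Letter gives one for the mixing-length model, far above the terrain, and determines the two functions in (2).

Let $\mathbf x=(x,y)$, let $Z$ be the altitude, and let the air occupy $\Omega=\{Z>h(\mathbf x)\}$, so that $z=Z-h(\mathbf x)$. The terrain $h$ is measurable and periodic with respect to a plane lattice, and $0\le h\le H$. Cliffs are allowed. The diameter $\lambda$ of the periodicity cell is the unit of length. We write $\langle\cdot\rangle$ for the average over the cell, and $\int$ for $\int dZ\,\langle\cdot\rangle$ restricted to $\Omega$. For symmetric tensors, $A\cdot B=\frac12A_{ij}B_{ij}$ and $|A|^2=A\cdot A$.

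The mean velocity $u=(u_1,u_2,w)$ vanishes on the ground and obeys

$$(u\cdot\nabla)u+\nabla p=\nabla\cdot\tau,\qquad \nabla\cdot u=0,\qquad \tau=\ell^2|S|S,\tag{3}$$

where $S=S(u)=\nabla u+\nabla u^{T}$. The mixing length $\ell$ is any measurable periodic function such that, with $m=\kappa(Z-d)$ and constants $d,\ell_0,M$,

$$\ell\ge\ell_0>0,\quad |\ell-m|\le M\quad\text{in }\Omega,\qquad |\langle\ell\rangle-m|\le M/Z\quad\text{for }Z\ge H+1 .\tag{4}$$

The main example is Prandtl's choice, which is the fully rough closure of [10]:

$$\ell=\kappa(z+z_0),\qquad d=\langle h\rangle-z_0 .\tag{5}$$

For continuous $h$ one may replace $z$ in (5) by the Euclidean distance to the ground. Then (4) holds with $d=\max h-z_0$.

Let $\mathcal V$ be the space of periodic divergence-free fields in $W^{1,3}_{\rm loc}$ that vanish outside $\Omega$. A *solution* is a field $u\in\mathcal V$ with two properties:

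- $\int(\tau-u\otimes u)\cdot S(\varphi)=0$ for every $\varphi\in\mathcal V$ that vanishes at large $Z$.
- $\int_{Z<n}|\nabla u|^3$ grows at most polynomially in $n$.

No logarithmic behavior is imposed. Taking $\varphi=f(Z)e_i$ shows that $\langle\tau_{i3}-u_iw\rangle$, $i=1,2$, is constant for $Z>H$. This vector is the total drag per unit area. We assume it is nonzero and choose the axes so that it equals $u_\star^2e_1$.

Below, $C$ denotes constants depending only on $\kappa$, the lattice, $H$, $d$, $\ell_0$ and $M$. They depend neither on the slope of the terrain nor on the solution.

**Theorem.** *Assume (4).*

*(i) For every nonzero drag there is a solution.*

*(ii) Every solution with drag $u_\star^2e_1$ has constants $z_e>0$ and $V$, with $|\ln z_e|+|V|/u_\star\le C$, such that*

$$u\big(\mathbf x,h(\mathbf x)+z\big)=\frac{u_\star}{\kappa}\ln\frac{z+h(\mathbf x)-d}{z_e}\;e_1+Ve_2+u_\star R(\mathbf x,z),\tag{6}$$

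*where, for $z\ge C$,*

$$\langle|R(\cdot,z)|^2\rangle^{1/2}\le Cz^{-2},\qquad \sup_{\mathbf x}|R(\mathbf x,z)|\le Cz^{-5/3}\ln z .\tag{7}$$

*(iii) For the closure (5), the first bound in (7) cannot be improved to $o(z^{-2})$ if $h$ depends on $x$.*

*(iv) For the closure (5), put $G=\ell S/u_\star$ and $E=e_1\otimes e_3+e_3\otimes e_1$. Then*

$$\ln\frac{z_e}{z_0}=\frac14\left\langle\int_0^\infty\Big[3|G-E|^2+(|G|-1)^2(2|G|+1)\Big]\frac{dz}{z+z_0}\right\rangle .\tag{8}$$

*In particular, $z_e>z_0$ unless the terrain is flat.*

We first draw the consequences for (2). As in [4], define the effective parameters by a least-squares fit of $U=u_1$ against $\ln z$. Let the window be $z_1\le z\le\gamma z_1$, with fixed $\gamma>1$ and a fixed distribution of weights in $z/z_1$. The weights may be discrete, but must not sit at a single height. Denoting the weighted mean by an overbar, set

$$L=-\frac{{\rm Var}(\ln z)}{{\rm Cov}(\ln z,1/z)}>0,\qquad \ln z_p=\overline{\ln z}+L\,\overline{(1/z)} .$$

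Both $L$ and $z_p$ are fixed multiples of $z_1$, and neither depends on the terrain.

**Corollary.** *Let $\delta=z_1^{-5/3}\ln z_1$. As $z_1\to\infty$, uniformly in $\mathbf x$,*

$$\frac{u_\star^{\rm eff}(\mathbf x)}{u_\star}=1-\frac{h(\mathbf x)-d}{L}+O(\delta),\tag{9}$$

$$\ln\frac{z_0^{\rm eff}(\mathbf x)}{z_e}=-\frac{h(\mathbf x)-d}{L}\,\ln\frac{z_p}{z_e}+O(\delta\ln z_1),\tag{10}$$

$$\frac{u_\star^{\rm eff}(\mathbf x)}{u_\star}\,\ln\frac{z_p}{z_0^{\rm eff}(\mathbf x)}=\ln\frac{z_p}{z_e}+O(\delta).\tag{11}$$

Indeed, (6) and (7) give $\kappa U/u_\star=\ln(z/z_e)+(h-d)/z+O(\delta)$ in the window. The fit is linear in the data, and the line that best fits $1/z$ is $L^{-1}\ln(z_p/z)$. The remainder changes the fitted slope, and the fitted value at $z_p$, by $O(\delta)$. The slope gives (9) and the value at $z_p$ gives (11). Dividing (11) by (9) gives (10). ∎

We now prove the Theorem. The argument combines a background profile, as in [13], with Saint-Venant energy inequalities, as in [12,14]. No smallness is needed, for two reasons. Near the ground the dissipation is cubic in the velocity, while the work of the applied stress is linear. Aloft the eddy viscosity grows like $Z$ and the shear decays like $1/Z$, while periodicity bounds the horizontal size of the disturbances.

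We use two standard facts on bounded Lipschitz domains, for $1<s<\infty$ [15]. Korn's inequality bounds the $W^{1,s}$ distance of a field from the rigid motions by $C\|S\|_s$. Bogovskii's theorem states that every $f\in L^s$ of zero mean equals $\nabla\cdot b$ for some $b\in W_0^{1,s}$ with $\|\nabla b\|_s\le C\|f\|_s$.

*Step 1: estimates in a slab.* Equations (3) are invariant under multiplication of $u$ by a positive constant, so we take $u_\star=1$. If $\varphi\in\mathcal V$ equals a horizontal constant $c$ at large $Z$, the definition of the drag gives $\int(\tau-u\otimes u)\cdot S(\varphi)=c_1=\int E\cdot S(\varphi)$. Hence, for all such $\varphi$,

$$\int(\tau-E-u\otimes u)\cdot S(\varphi)=0 .\tag{12}$$

Choose an integer $N\ge H+2$ such that $m$ and $\ell$ lie between $\kappa Z/2$ and $2\kappa Z$ for $Z\ge N$. The constants in (13)–(15) do not depend on $N$, which will be enlarged once. Define the background profile by $W=0$ for $Z\le N$ and $W'=1/m$ for $Z>N$. Put

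$$v=u-We_1,\qquad g=G-E,\qquad \epsilon=\ell W'-1,\qquad D=\frac{|g|^2+|g|^3}{\ell}.$$

Then $\ell S(v)=g-\epsilon E$. Below $N$ we have $\epsilon=-1$. Above $N$ we have $|\epsilon|\le C/Z$ and $|\langle\epsilon\rangle|\le C/Z^2$.

Since $\tau=|G|G$, the identity

$$(|A|A-|B|B)\cdot(A-B)=\tfrac12(|A|+|B|)\big(|A-B|^2+(|A|-|B|)^2\big)$$

gives $(\tau-E)\cdot g\ge\frac14(|g|^2+|g|^3)$. Also $|\tau-E|\le2|g|+|g|^2$. By Young's inequality,

$$(\tau-E)\cdot S(v)\ge\tfrac18D-C\epsilon^2/\ell .\tag{13}$$

Incompressibility gives $\langle w\rangle=0$. For $Z>N$ define $\tilde u=u-\langle u\rangle=v-\langle v\rangle$ and the horizontal field $q=\nabla_{\mathbf x}\Delta_{\mathbf x}^{-1}w$. The map $w\mapsto q$ is a horizontal convolution with an integrable kernel, so it is bounded on every $W^{1,s}$.

For $n\ge N$ let $\Sigma_n$ be the slab $n<Z<n+1$, and set

$$D_n=\int_{\Sigma_n}D,\qquad a_n=D_n+n^{-3},\qquad \mathcal E_n=\int_{Z<n}D .$$

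The only periodic rigid motions are translations, so Korn's inequality gives $\|\nabla v\|_s\le C\|S(v)\|_s$ on $\Sigma_n$. Using $\ell S(v)=g-\epsilon E$ and the horizontal Poincaré inequality, we obtain on $\Sigma_n$

$$\begin{aligned}
\|g\|_2^2+\|g\|_3^3&\le Cn\,a_n,\\
\|\nabla v\|_2^2+\|\tilde u\|_{W^{1,2}}^2+\|q\|_{W^{1,2}}^2&\le Ca_n/n,\\
\|\nabla v\|_3^3+\|\tilde u\|_{W^{1,3}}^3+\|q\|_{W^{1,3}}^3&\le Ca_n/n^2 .
\end{aligned}\tag{14}$$

In particular, the production term satisfies

$$\int_{\Sigma_n}W'|w\tilde u_1|\le Ca_n/n^2 .\tag{15}$$

We now fix $N$ so large that the right side of (15) is at most $a_n/16$.

For $i=1,2$, the mean $\langle u_i\rangle(Z)$ is the integral of $S_{i3}$ below altitude $Z$, and $|S_{i3}|\le(1+|g|)/\ell$. Hölder's inequality and $\int_{Z<n+1}1/\ell\le C\ln n$ then give

$$\sup_{\Sigma_n}|\langle u\rangle|\le C\big(1+\mathcal E_{n+1}^{1/3}\big)\ln n .\tag{16}$$

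*Step 2: an energy identity.* Let $\chi(Z)$ be smooth, constant for $Z\le N$ and zero at large $Z$. The field

$$\varphi=\chi v-\int_N^Z\chi'\langle v\rangle\,dZ'-\chi'q$$

is divergence-free and admissible in (12). Its gradient is

$$\partial_j\varphi_i=\chi\,\partial_jv_i+P_{ij},\qquad P_{ij}=\chi'\tilde u_i\delta_{j3}-\partial_j(\chi'q_i).$$

Integrating by parts and using $\langle w\rangle=0$, we find

$$\int\chi\,u_iu_j\partial_jv_i=-\int\chi'w\big(\langle u\rangle\cdot\tilde u+\tfrac12|\tilde u|^2\big)-\int\chi W'w\tilde u_1,$$

$$\int u_iu_jP_{ij}=\int\chi'w\big(\langle u\rangle\cdot\tilde u+|\tilde u|^2\big)+\int\chi'q\cdot(u\cdot\nabla)u .$$

The terms containing $\langle u\rangle\cdot\tilde u$ cancel, and (12) becomes

$$\int\chi\big[(\tau-E)\cdot S(v)+W'w\tilde u_1\big]=\int\Big[\tfrac12\chi'w|\tilde u|^2+\chi'q\cdot(u\cdot\nabla)u-(\tau-E)_{ij}P_{ij}\Big].\tag{17}$$

From now on $0\le\chi\le1$, and $\chi$ passes between 0 and 1 within single slabs, with $|\chi'|+|\chi''|\le C$. Let $\Phi_n$ be the contribution of such a slab $\Sigma_n$ to the right side of (17).

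By (14), the cubic term is at most $Ca_n$. The stress term is at most

$$C\big(\|g\|_2\|P\|_2+\|g\|_3^2\|P\|_3\big)\le Ca_n .$$

In the remaining term write

$$(u\cdot\nabla)u=(\langle u\rangle\cdot\nabla)\tilde u+(\tilde u\cdot\nabla)v+wW'e_1 .\tag{18}$$

The last two parts contribute at most $Ca_n$. Using either the $L^2$ or the $L^3$ bound in (14), the first contributes at most $C\sup|\langle u\rangle|\,\min(a_n/n,\;a_n^{2/3}n^{-4/3})$. With (16),

$$|\Phi_n|\le Ca_n+C\,\mathcal E_{n+1}^{1/3}\min(a_n,a_n^{2/3}).\tag{19}$$

The left side of (17) is controlled by (13) and (15). A slab where $\chi=1$ contributes at least $D_n/16-Cn^{-3}$. A transition slab contributes at least $-Ca_n$. If $\chi=1$ below $N$, that region contributes at least $\mathcal E_N/8-C$.

*Step 3: decay of the disturbance.* First take $\chi=1$ for $Z\le n$ and $\chi=0$ for $Z\ge n+1$. Then

$$\mathcal E_n\le C+Ca_n+C\mathcal E_{n+1}^{1/3}a_n^{2/3}\le C+CD_n+\tfrac12\mathcal E_{n+1}.$$

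Since $D_n=\mathcal E_{n+1}-\mathcal E_n$, there is a constant $K\le C$ such that

$$\mathcal E_{n+1}-K\ge(1+1/K)(\mathcal E_n-K).$$

If some $\mathcal E_n$ exceeded $K$, the sequence would grow exponentially, which is excluded. Hence $\int D\le K$, and (19) reduces to $|\Phi_n|\le Ca_n$.

Next let $n\ge2N+2$ and $0\le j\le n/2$, and put $F_j=\sum_{|i-n|\le j}D_i$. Take $\chi=1$ on the slabs in this sum, falling to zero across the two adjacent slabs. Then

$$F_j\le C(F_{j+1}-F_j)+C(j+1)n^{-3}.$$

Thus $F_j\le\theta F_{j+1}+C(j+1)n^{-3}$ with a constant $\theta<1$. Iterating gives

$$D_n=F_0\le K\theta^{n/2}+Cn^{-3},\qquad\text{so that}\qquad a_n\le Cn^{-3}.\tag{20}$$

*Step 4: the mean profile.* The map $G\mapsto|G|G$ has a Lipschitz derivative. Therefore, for all $g$,

$$\tau-E=\mathcal Ag+O(|g|^2),\qquad \mathcal Ag=g+g_{13}E .\tag{21}$$

Constancy of the drag reads $\langle(\tau-E)_{i3}\rangle=\langle\tilde u_iw\rangle$ for $i=1,2$. By (14), (20) and (21), $\int_n^{n+1}|\langle g_{i3}\rangle|\,dZ\le Cn^{-2}$. Since $\ell=m(1+\epsilon)$,

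$$\langle v_i\rangle'=\Big\langle\frac{g_{i3}-\epsilon\delta_{i1}}{\ell}\Big\rangle=\frac1m\Big[\langle g_{i3}\rangle-\langle\epsilon\rangle\delta_{i1}+O\big(\langle|g|^2+\epsilon^2\rangle\big)\Big].$$

The integral of $|\langle v\rangle'|$ over $(n,n+1)$ is thus at most $Cn^{-3}$. So $\langle v\rangle=c+O(Z^{-2})$ for a horizontal constant $c$, and $|c|\le C$ by (16).

Set $z_e=(N-d)e^{-\kappa c_1}$, $V=c_2$ and $r=v-c$. Then (6) holds with $R(\mathbf x,z)=r(\mathbf x,h(\mathbf x)+z)$, and

$$\|r\|_{W^{1,2}(\Sigma_n)}\le Cn^{-2},\qquad \|\nabla r\|_{L^3(\Sigma_n)}\le Cn^{-5/3}.\tag{22}$$

The one-dimensional Sobolev inequality on vertical lines gives $\langle\sup_{n\le Z\le n+1}|r|^2\rangle\le Cn^{-4}$. The surface $Z=h+z$ meets at most $H+2$ slabs, so the first bound in (7) follows.

*Step 5: the pointwise bound.* The space $W^{1,3}$ just fails to embed in $L^\infty$, and we close the gap by Widman's hole-filling argument [16]. Regard $u$ as a periodic field on $\mathbb R^3$. Let $B_\rho$ be balls centered at a point $X\in\Sigma_n$, and put $I(\rho)=\|S(u)\|^3_{L^3(B_\rho)}$.

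For $\rho\le1/2$ let $A=B_{2\rho}\setminus B_\rho$. Let $\eta$ be a cutoff equal to 1 on $B_\rho$ and supported in $B_{2\rho}$, with $|\nabla\eta|\le C/\rho$. Korn's inequality gives a rigid motion $\Pi$ with

$$\|u-\Pi\|_{L^3(A)}\le C\rho\,\|S(u)\|_{L^3(A)}.$$

The function $\nabla\eta\cdot(u-\Pi)$ has zero mean on $A$, so it equals $\nabla\cdot b$ for a Bogovskii field $b\in W_0^{1,3}(A)$.

Test the equation with the periodization of $\varphi=\eta(u-\Pi)-b$. The difference $S(\varphi)-\eta S(u)$ is supported in $A$ and has $L^3$ norm at most $C\|S(u)\|_{L^3(A)}$. Also $\|\varphi\|_3\le C\rho\|S(\varphi)\|_3\le C\rho$. By (16) and (22), $\|(u\cdot\nabla)u\|_{L^{3/2}(B_1)}\le Cn^{-1}\ln n$. Since $\ell$ is comparable to $n$ on $B_1$, we obtain

$$I(\rho)\le C\big[I(2\rho)-I(\rho)\big]+C\rho .$$

Iterating from $I(1)\le C$ gives $I(\rho)\le C\rho^{3\beta}$ for some constant $0<\beta<1/3$. Together with (22), this yields

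$$\|S(r)\|_{L^3(B_\rho)}\le C\min(\rho^\beta,n^{-5/3}).$$

Because $r$ is divergence-free, $\Delta r=\nabla\cdot S(r)$. Near $X$, therefore, $r$ is the sum of a harmonic field and the potential of $S(r)$ with a kernel of size $|X-Y|^{-2}$. Splitting the potential into dyadic shells and using Hölder's inequality,

$$|r(X)|\le C\|r\|_{L^1(B_1)}+C\sum_{j\ge0}\|S(r)\|_{L^3(B_{2^{-j}})}\le Cn^{-5/3}\ln n .$$

The uniform convergence of the sum also shows that $r$ is continuous. This proves (ii).

*Step 6: existence.* By rotation and scaling, it suffices to treat the drag $e_1$. For an integer $J>N$, consider (12) on $\{Z<J\}$, with $u$ and $\varphi$ in the space of fields of $\mathcal V$ whose vertical component vanishes at $Z=J$.

The stress defines a bounded, continuous, monotone operator on this space. The inertial term maps weakly convergent sequences to strongly convergent ones, and it vanishes when $\varphi=u$. The sum is therefore pseudomonotone, and it is coercive by Korn's inequality. A bounded coercive pseudomonotone operator on a separable reflexive Banach space is onto [17], so a solution $u^J$ exists.

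Testing with $u^J-We_1$ gives (17) with $\chi=1$ and zero right side. By (13) and (15), $\mathcal E_J\le C$ uniformly in $J$. A subsequence of $u^J$ thus converges to some $u\in\mathcal V$, weakly in $W^{1,3}_{\rm loc}$ and strongly in $L^3_{\rm loc}$.

Fix a cutoff $\chi$ as in Step 2, with $\chi=1$ below $N$. Test the equation for $u^J$ with $\chi(u^J-u)-b^J$, where $b^J$ is a Bogovskii field for $\chi'(w^J-w)$ in the transition slab. Then $b^J\to0$ in $W^{1,3}$, and $u^J\otimes u^J$ converges strongly in $L^{3/2}_{\rm loc}$. It follows that

$$\int\chi\,\big[\tau(u^J)-\tau(u)\big]\cdot S(u^J-u)\to0 .$$

The integrand is at least $\frac12\chi\ell^2|S(u^J-u)|^3$, by the identity in Step 1. Hence $S(u^J)\to S(u)$ in $L^3_{\rm loc}$, and $u$ satisfies (12), so its drag is $e_1$. Finally, $\int D\le C$ and (14) give the growth condition. This proves (i).

*Step 7: optimality.* Assume (5) and that $h$ depends on $x$. Choose a smooth periodic $\psi(\mathbf x)$ with $\langle h\,\partial_x^2\psi\rangle=1$, and $f\in C_c^\infty(0,1)$ of unit integral. Use in (12) the divergence-free field

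$$\varphi=\big(-f'(Z-n)\,\psi,\;0,\;f(Z-n)\,\partial_x\psi\big).$$

It satisfies $\int(h-\langle h\rangle)S_{13}(\varphi)=1$.

By (16), (18) and (22), the inertial term is $O(n^{-2}\ln n)$. The remainder in (21) contributes $O(n^{-2})$. In $L^2(\Sigma_n)$ we have

$$g=m(n)S(r)-\frac{h-\langle h\rangle}{n}\,E+O(n^{-2}).$$

Since $\mathcal AE=2E$, it follows that

$$m(n)\int\mathcal AS(r)\cdot S(\varphi)=\frac2n+O(n^{-2}\ln n).$$

After an integration by parts, the left side is at most a fixed multiple of $n\|r\|_{L^2(\Sigma_n)}$. Hence $\liminf n^2\|r\|_{L^2(\Sigma_n)}>0$. Since $\|r\|^2_{L^2(\Sigma_n)}\le\int_{n-H}^{n+1}\langle|R|^2\rangle\,dz$, this proves (iii).

*Step 8: the roughness length.* The derivation of (17) also holds with $W\equiv0$, and its right side does not involve $W$. Take $\chi=1$ below $n$ and $\chi=0$ above $n+1$. By (19) and (20),

$$\int\chi\,\frac{|G|^3-G_{13}}{\ell}\to0\qquad(n\to\infty).\tag{23}$$

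For the closure (5), $\int\chi/\ell=\kappa^{-1}\ln(n/z_0)+o(1)$. By Step 4,

$$\int\chi\,\frac{G_{13}}{\ell}=-\int\chi'\langle u_1\rangle\,dZ=\kappa^{-1}\ln\frac n{z_e}+o(1).$$

Subtracting the second relation from the first and adding half of (23) gives

$$\ln\frac{z_e}{z_0}=\lim_{n\to\infty}\frac\kappa2\int\chi\,\frac{|G|^3-3G_{13}+2}{\ell}.$$

The numerator equals $\frac32|G-E|^2+(|G|-1)^2(|G|+\frac12)$, so monotone convergence yields (8). The identity is in the spirit of Helmholtz's minimum-dissipation principle.

If $z_e=z_0$, then $S=E/\ell$ in $\Omega$. Integrating $S_{33}$, $S_{23}$ and $S_{13}$ upward from the ground gives $w=u_2=0$ and $u_1=\kappa^{-1}\ln(1+z/z_0)$. Then $S_{11}=S_{12}=0$ forces $h$ to be constant. This proves (iv). ∎

We turn to the meaning of these results. Equations (9) and (10) show that $u_\star^{\rm eff}$ and $\ln z_0^{\rm eff}$ are, to leading order, decreasing affine functions of the local elevation. This gives the antiphase and the upwind–downwind symmetry reported in [4], whether or not the flow separates. It also agrees with the observation in [5] that $\ln z_0^{\rm eff}$ follows the terrain more closely than $z_0^{\rm eff}$ does.

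In [4] the modulation was attributed to streamline curvature. Far above the terrain it has a geometric cause instead: the wind depends only on altitude to the order considered, while $z$ is measured from the local ground.

The local parameters are not intrinsic to the flow. Their modulation depends on the fitting window and vanishes as the window is raised. In particular, (2) cannot hold exactly, up to arbitrarily large heights, with a nonconstant $u_\star^{\rm eff}$. The intrinsic law is (6), which contains no adjustable function of position.

Relation (11) ties the pre-asymptotic parameters to the asymptotic ones, $u_\star$ and $z_e$, point by point, whereas [4] relates their averages. It predicts that all the fitted lines cross at one height $z_p$. We can compare this with the four fits printed in [4] for the hill of height 250 m.

| Position | $u_\star^{\rm eff}$ in [4] | $z_0^{\rm eff}$ in [4] | $z_0^{\rm eff}$ from (11) |
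|---|---|---|---|
| Valley | 1.38 m/s | 77.3 m | input |
| Crest | 0.87 m/s | 13.2 m | input |
| Upwind slope | 1.07 m/s | 32.4 m | 32 m |
| Downwind slope | 1.05 m/s | 31.5 m | 30 m |

The valley and crest lines cross at about 1.6 km, and this crossing point yields the last column. For the amplitude, suppose uniform weights in $\ln z$ over the decade above 250 m. Then $L\simeq690$ m, and (9) gives a relative modulation $H/2L\simeq0.18$, against 0.23 in the data.

These comparisons are only illustrations. The constants in (7) have not been evaluated, so the Theorem gives no numerical error bound at heights of order $\lambda$ or lower, where the data of [4] lie. At such heights the speed-up described in [8] also matters. The simulations of [2] include rotation and a turbulent-energy equation, which (3) does not. Uniqueness is not claimed, and $z_e$ may depend on the solution.

To summarize, in the mixing-length model the local law of the wall holds far above every bounded periodic terrain, however steep. It follows from one displaced logarithm with an error of optimal order, and its effective parameters are given by (9)–(11). For Prandtl's closure, the increase of the large-scale roughness length is given exactly by (8).
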